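\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\allowdisplaybreaks

\title{Sharp smallness conditions for one-dimensional quasilinear\\ wave equations with null conditions on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study symmetric systems of quasilinear wave equations with null conditions on the half-line. Let $\eps$ bound the sum of the $H^1$ norms of the initial gradient over unit intervals, and let $M\ge\eps$ bound the supremum of its $H^2$ norms. We prove that the classical solution is global and scatters whenever $\eps^3M$ is small. Neither the summability nor the exponent $3$ can be relaxed. In particular, the weight $\langle x\rangle^{3+3\delta}$ in a theorem of Zha can be replaced by $\langle x\rangle^{s}$ exactly when $s>1/2$, and one derivative fewer is needed. The result allows nonlinear boundary conditions and also applies to the Cauchy problem.\\
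\emph{Keywords}: quasilinear wave equations; initial-boundary value problem; null condition; global existence; interaction potential.\\
\emph{2020 MSC}: 35L05; 35L53; 35L72.
\end{abstract}

\section{Introduction}

Luli, Yang and Yu \cite{LYY} proved small data global existence for semilinear wave systems with null conditions on the line, using energies weighted by powers of the null coordinates. Zha \cite{Z20} obtained global existence and scattering for symmetric quasilinear systems, for data small in $H^3\times H^2$ with weight $\langle x\rangle^{1+\delta}$. The stability of traveling waves was studied by Cha and Shao \cite{CS}. The work closest to ours is Zha's paper \cite{Z24} on the half-line with the homogeneous Dirichlet condition. There the data must be small in $H^4\times H^3$ with weight $\langle x\rangle^{3+3\delta}$, $0<\delta<1$. To our knowledge, \cite{Z20} and \cite{Z24} are the best small data results available for the general symmetric system.

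Smallness conditions without weights are known for first order systems that can be treated along characteristics; see Bressan \cite{B} and Zhou \cite{Zhou}. Characteristic methods have also been used on the half-line \cite{Yang} and for a class of variational wave equations \cite{AW}. They need a smooth basis of eigenvectors, which our systems generally lack. At rest the speeds $\pm1$ are multiple, and they may split and cross under perturbation.

In this paper we remove the weights for the general symmetric system. We also determine, up to a constant, how large the third derivatives of the data may be.

The results are stated below. Section \ref{sec2} contains the algebraic and energy lemmas. Global existence and scattering are proved in Section \ref{sec3}, and the counterexamples are given in Section \ref{sec4}.

\subsection{Main results}

Let $\R^+=[0,\infty)$, $\xi=(t+x)/2$ and $\eta=(t-x)/2$, so that $\partial_\xi=\partial_t+\partial_x$ and $\partial_\eta=\partial_t-\partial_x$. The unknown $u:\R^+\times\R^+\to\R^n$ solves
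\begin{equation}\label{eq}
u_{\xi\eta}=A_1u_{\xi\eta}+A_2u_{\xi\xi}+A_3u_{\eta\eta}+F .
\end{equation}
The symmetric matrices $A_i$ and the vector $F$ are smooth functions of $(u,u_\xi,u_\eta)$. Near the origin they obey the null conditions of \cite{Z20,Z24}:
\begin{equation}\label{null}
A_1=O(|u|+|u_\xi|+|u_\eta|),\quad A_2=O(|u_\eta|),\quad A_3=O(|u_\xi|),\quad F=O(|u_\xi||u_\eta|).
\end{equation}
We impose
\begin{align}
u_\eta&=B(u,u_\xi)\quad\text{at }x=0,\label{bc}\\
(u,u_t)&=(u_0,u_1)\qquad\text{at }t=0,\label{ic}
\end{align}
where $B$ is any smooth function with $B(u,0)=0$. The choice $B=u_\xi$ is the Neumann condition. The choice $B=-u_\xi$, with $u_0(0)=0$, is the Dirichlet condition $u(t,0)=0$. The data are called \emph{compatible} if \eqref{bc} and its first time derivative hold at $(0,0)$, where $u_{tt}(0,0)$ is computed from \eqref{eq}.

For $I_j=(j,j+1)$, let $\|f\|_{\ell^rH^k}$ be the $\ell^r$ norm of the sequence $(\|f\|_{H^k(I_j)})_{j\ge0}$. For functions on $\R$ we let $j\in\mathbb Z$. We write $\partial u=(u_t,u_x)$.

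\begin{thm}\label{main}
There are constants $\eps_0,C>0$, depending only on $A_1,A_2,A_3,F,B$, with the following property. Let $0<\eps\le M$, and let the data be compatible and satisfy
\begin{equation}\label{small}
|u_0(0)|+\|(u_0',u_1)\|_{\ell^1H^1}\le\eps,\qquad
\|(u_0',u_1)\|_{\ell^\infty H^2}\le M,\qquad \eps^3M\le\eps_0 .
\end{equation}
Then \eqref{eq}, \eqref{bc}, \eqref{ic} has exactly one solution $u\in C^2(\R^+\times\R^+)$. For all $t\ge0$,
\begin{equation}\label{bounds}
\|u(t)\|_{L^\infty}+\|\partial u(t)\|_{\ell^1H^1}\le C\eps,\qquad \|\partial u(t)\|_{\ell^\infty H^2}\le CM .
\end{equation}
Moreover, there is $q_\infty\in\ell^1H^1(\R)$ such that
\begin{equation}\label{scat}
\lim_{t\to\infty}\big(\|u_\xi(t)\|_{\ell^1H^1}+\|u_\eta(t)-q_\infty(\cdot-t)\|_{\ell^1H^1}\big)=0 .
\end{equation}
\end{thm}

No rate of decay is prescribed, and the third derivatives of $u$ need not decay at all. The second derivatives may have pointwise size $\sqrt{\eps M}$, which can be of order $1/\eps$. The next theorem shows that \eqref{small} is sharp in two respects. We do not claim that the number of derivatives in it is minimal.

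\begin{thm}\label{sharp}
In each case below there are data with $u_0(0)=0$ and $(u_0',u_1)\in C_c^\infty(0,\infty)$ that satisfy the stated bounds and have no solution in $C^2(\R^+\times\R^+)$, whatever the boundary condition.
\begin{enumerate}
\item[\rm(i)] The equation is $u_{\xi\eta}=u_\xi u_\eta$, $u_0=0$, and $\|u_1\|_{\ell^rH^k}\le\eps$, for any given $r>1$, $k\in\mathbb N$ and $\eps>0$. One may instead require $\sum_{l\le k}\|\omega\partial_x^lu_1\|_{L^2}\le\eps$, for any nondecreasing $\omega\ge1$ with $1/\omega\notin L^2(\R^+)$.
\item[\rm(ii)] The system for $u=(v,z)$ is $v_{\xi\eta}=0$, $z_{\xi\eta}=v_\eta z_\xi z_{\xi\xi}$, and
\[
\|(u_0',u_1)\|_{\ell^1H^1}\le\eps,\qquad \|(u_0',u_1)\|_{\ell^\infty H^2}\le C_0\eps^{-3}.
\]
Here $C_0$ is an absolute constant and $\eps>0$ is any sufficiently small number.
\end{enumerate}
\end{thm}

For nondecreasing $\omega\ge1$, the Cauchy--Schwarz inequality gives $\|f\|_{\ell^1L^2}\le(\sum_j\omega(j)^{-2})^{1/2}\|\omega f\|_{L^2}$. The two theorems therefore identify all admissible monotone weights.

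\begin{cor}\label{cor}
Let $\omega\ge1$ be nondecreasing. Smallness of
\[
|u_0(0)|+\sum_{l=0}^{1}\|\omega\,\partial_x^l(u_0',u_1)\|_{L^2}+\|\partial_x^2(u_0',u_1)\|_{L^2}
\]
for compatible data implies global existence for every problem \eqref{eq}--\eqref{ic} if and only if $1/\omega\in L^2(\R^+)$. For $\omega=\langle x\rangle^s$, $s\ge0$, this means $s>1/2$.
\end{cor}

The theorem of \cite{Z24} is contained in the case $B=-u_\xi$, $s=3+3\delta$.

\begin{rem}
Theorem \ref{main} contains its analogue for the Cauchy problem on $\R$, and so also improves \cite{LYY,Z20}. Put $\tilde u(t,x)=u(t,-x)$. On $x\ge0$ the pair $(u,\tilde u)$ solves a system of the form \eqref{eq}--\eqref{null}, with boundary conditions $u_\eta=\tilde u_\xi$ and $\tilde u_\eta=u_\xi$. Conversely, these conditions make $u,u_\xi,u_\eta$ and their time derivatives continuous across $x=0$. The equation then makes $u_{xx}$ continuous.

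The theorem also covers the condition $u_\eta=B(u,u_\xi)+h(t)$, with compatible data, when $\|h\|_{\ell^1H^1}\le\eps$ and $\|h\|_{\ell^\infty H^2}\le M$. Adjoin the free wave $\tilde u=\frac12\int_0^{t+x}h$, and use the conditions $\tilde u_\eta=0$ and $u_\eta=B(u,u_\xi)+\tilde u_\xi$.
\end{rem}

The large weights in \cite{Z24} come from terms in which the weight for one direction of propagation multiplies the energy of the other. We avoid these terms by factoring the principal part, in the manner of the classical block diagonalization \cite{Taylor}. As in \cite{Z24}, we commute only with $\partial_t$. As in \cite{LYY}, the weights depend on the null coordinates. Here they are built from the data, like Tao's frequency envelopes \cite{Tao}.

The main observation is the following. If $\alpha$ measures one family of waves and $w$ is an integrable envelope, then $w+\alpha^2/w$ dominates $\alpha$. Up to equivalence, it satisfies a balance law whose source is bounded by the product of the two such densities. Glimm's interaction potential \cite{G} controls this product. Interaction estimates for energy densities are known from the div-curl lemma of Wang and Zhou \cite{WZ}, which Zhang and Zhou \cite{ZZ} used in three dimensions under a smallness condition of product type. Finally, a normal form correction, in the spirit of Shatah \cite{Sh}, removes the need for summability at the top order.

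\section{Preliminaries}\label{sec2}

\subsection{Notations}

Put
\[
p=u_\xi,\quad q=u_\eta,\quad V=(p,q),\quad U=(u,p,q),\quad A_0=I-A_1,\quad S_T=[0,T]\times\R^+ .
\]
Let $\cO\subset\R^{3n}$ be a small closed ball centered at $0$. Its radius, the constants $C$, and the constants implicit in $\simeq$ depend only on $A_1,A_2,A_3,F,B$.

A \emph{regular solution} on $[0,T]$ is a $C^2$ solution of \eqref{eq}, \eqref{bc} on $S_T$ such that $U$ takes values in $\cO$, $V$ has compact support, and $V\in\bigcap_{j=0}^2C^j([0,T];H^{2-j}(\R^+))$.

A \emph{weight} will mean a positive, locally Lipschitz function $\phi$ on $\R$ with $|\phi'|\le\phi$. We write $\phi_-=\phi(t+x)$ and $\phi_+=\phi(t-x)$; the sign indicates the direction of propagation. A weight varies by a bounded factor on unit intervals. Hence, for any set $\mathcal J$ of indices,
\begin{equation}\label{CS}
\sum_{j\in\mathcal J}\|h\|_{L^2(I_j)}\le C\Big(\sum_{j\in\mathcal J}\int_{I_j}\phi\Big)^{1/2}\Big(\int\frac{|h|^2}{\phi}\Big)^{1/2}.
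\end{equation}

\subsection{Factorization of the principal part}

By the implicit function theorem there is a smooth matrix $N(U)$ on $\cO$ with $N(0)=I$ and $N=A_0-A_2N^{-1}A_3$. Define
\begin{align*}
K&=N^{-1}A_3,& a&=(N+A_2)^{-1}(N-A_2),& D_-&=a\partial_t-\partial_x,\\
L&=(N^T)^{-1}A_2,& b&=(N^T+A_3)^{-1}(N^T-A_3),& D_+&=b\partial_t+\partial_x .
\end{align*}
The matrices $K$ and $b-I$ vanish when $p=0$, while $L$ and $a-I$ vanish when $q=0$. The equation for $N$ and its transpose read
\begin{equation}\label{N}
N+A_2K=A_0=N^T+A_3L .
\end{equation}
The matrix $\Sigma=N+N^T-A_0$ is symmetric and close to $I$. By \eqref{N}, $\Sigma=N^T-A_2K=N-A_3L$.

\begin{Lemma}\label{sym}
Let $H_-=N^T\Sigma^{-1}N$ and $H_+=N\Sigma^{-1}N^T$. Then $H_-$, $H_-a$, $H_+$ and $H_+b$ are symmetric. If $\cO$ is small, they lie between $\frac34I$ and $\frac54I$.
\end{Lemma}

\begin{proof}
Since $A_2K=L^TA_3$, the matrix $\Sigma L=A_2-L^TA_3L$ is symmetric. Since $A_2=L^TN$,
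\[
H_-N^{-1}A_2=N^T\Sigma^{-1}L^TN=(\Sigma^{-1}N)^T(\Sigma L)^T(\Sigma^{-1}N)
\]
is symmetric too. Thus $N^{-1}A_2$ is self-adjoint for the inner product given by $H_-$, and so is $a=(I+N^{-1}A_2)^{-1}(I-N^{-1}A_2)$. For $H_+b$, exchange $A_2$ with $A_3$ and $N$ with $N^T$. All four matrices equal $I$ at $U=0$.
\end{proof}

For any $\R^n$-valued functions $y,z$, the definitions give
\begin{equation}\label{fac}
\begin{aligned}
(N+A_2)\big[a(y_t-Kz_t)-(y_x-Kz_x)\big]&=Ny_\eta+A_2Kz_\xi-A_2y_\xi-A_3z_\eta,\\
(N^T+A_3)\big[b(z_t-Ly_t)+(z_x-Ly_x)\big]&=N^Tz_\xi+A_3Ly_\eta-A_2y_\xi-A_3z_\eta .
\end{aligned}
\end{equation}
The right sides differ by $\Sigma(y_\eta-z_\xi)$. When $y_\eta=z_\xi$, both equal $A_0y_\eta-A_2y_\xi-A_3z_\eta$. Set
\[
X=p_t-Kq_t,\quad Y=q_t-Lp_t,\quad F_-=(N+A_2)^{-1}F,\quad F_+=(N^T+A_3)^{-1}F .
\]
Then the system
\begin{equation}\label{pq}
p_\eta=q_\xi,\qquad A_0p_\eta=A_2p_\xi+A_3q_\eta+F
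\end{equation}
is equivalent to
\begin{equation}\label{first}
p_x-Kq_x=aX-F_-,\qquad q_x-Lp_x=F_+-bY .
\end{equation}

\subsection{Pointwise estimates}\label{secpt}

In this subsection and the next, $u$ is a regular solution on $[0,T]$. We put
\[
\alpha=|p|+|X|,\qquad \beta=|q|+|Y|,
\]
and assume that, for some number $\Gamma\ge1$,
\begin{equation}\label{boot}
\alpha+\beta\le\Gamma\quad\text{on }S_T .
\end{equation}
No constant $C$ depends on $\Gamma$ or $T$. The top order quantities are
\[
\alpha_1=|X_t|+\Gamma\alpha,\qquad\beta_1=|Y_t|+\Gamma\beta .
\]

Let $\cP^k$ be the class of polynomials of degree at most $k$ in $(X,Y)$ whose coefficients are smooth functions of $U\in\cO$. Vectors and matrices are treated entrywise. Let $\cP^k_-$ consist of the elements that vanish when $p=X=0$, and $\cP^k_+$ of those that vanish when $q=Y=0$. Put $\cP_0^k=\cP^k_-\cap\cP^k_+$. Every polynomial below is determined by the system and $B$.

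In an element of $\cP^k_-$, each monomial without a factor $X$ has a coefficient $O(|p|)$. In an element of $\cP^k_+$, each monomial without a factor $Y$ has a coefficient $O(|q|)$. The constant term of an element of $\cP^k_0$ is $O(|p||q|)$. So for $k\ge1$,
\begin{equation}\label{size}
|h|\le C\Gamma^k\alpha\ \ (h\in\cP^k_-),\qquad |h|\le C\Gamma^k\beta\ \ (h\in\cP^k_+),\qquad |h|\le C\Gamma^{k-1}\alpha\beta\ \ (h\in\cP_0^k).
\end{equation}

\begin{Lemma}\label{low}
We have $\partial p,\,U_\xi\in\cP^1_-$ and $\partial q,\,U_\eta\in\cP^1_+$. Also
\begin{equation}\label{loweq}
u_{\xi\eta},\ D_-p,\ D_+q\in\cP^1_0,\qquad g_-:=D_-X\in\cP_0^2,\qquad g_+:=D_+Y\in\cP_0^2,
\end{equation}
and
\begin{equation}\label{equiv}
|V|+|V_x|\simeq\alpha+\beta,\qquad |V_{xx}|+\Gamma(|V|+|V_x|)\simeq\alpha_1+\beta_1 .
\end{equation}
\end{Lemma}

\begin{proof}
The definition of $X,Y$ and \eqref{first} give
\[
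p_t=(I-KL)^{-1}(X+KY),\qquad p_x=(I-KL)^{-1}\big(aX-F_-+K(F_+-bY)\big).
\]
Hence $\partial p\in\cP^1_-$, and likewise $\partial q\in\cP^1_+$. Now \eqref{pq} gives $p_\eta=q_\xi\in\cP^1_0$. This implies the statements about $U_\xi$ and $U_\eta$, and those about $D_-p=p_\eta+(a-I)p_t$ and $D_+q=q_\xi+(b-I)q_t$.

If $h\in\cP^k_-$, then $\partial_uh$ and $\partial_qh$ belong to $\cP^k_-$. Since $\partial p\in\cP^1_-$, and by symmetry, we obtain the rule
\begin{equation}\label{rule}
h\in\cP^k_\pm\quad\Longrightarrow\quad(\partial_Uh)\,\partial U\in\cP^{k+1}_\pm .
\end{equation}
Differentiate \eqref{pq} in $t$, and use \eqref{fac} with $(y,z)=(p_t,q_t)$. This yields
\[
D_-X=(N+A_2)^{-1}G-(aK_t-K_x)q_t,\qquad D_+Y=(N^T+A_3)^{-1}G-(bL_t+L_x)p_t,
\]
where $G=(\partial_tA_1)u_{\xi\eta}+(\partial_tA_2)p_\xi+(\partial_tA_3)q_\eta+\partial_tF$. By \eqref{rule}, every term on the right belongs to $\cP^2_0$.

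By \eqref{first}, $V_x$ is an invertible matrix function of $U$ applied to $(X,Y)$, plus a smooth function of $U$ that vanishes at $V=0$. This proves the first equivalence. For the second, differentiate this relation in $x$ and substitute $X_x=aX_t-g_-$ and $Y_x=g_+-bY_t$. The terms without $X_t$ or $Y_t$ are bounded by $C(1+\alpha+\beta)(\alpha+\beta)\le C\Gamma(\alpha+\beta)$.
\end{proof}

From now on, $D_\pm$ and the $n\times n$ matrices act componentwise on tuples of vectors in $\R^n$.

\begin{Lemma}\label{high}
There are continuous matrices $R_\pm$, with $|R_-|\le C\alpha$ and $|R_+|\le C\beta$, such that
\begin{equation}\label{Z}
Z_-=(\Gamma p,\ \Gamma X,\ X_t-R_-Y),\qquad Z_+=(\Gamma q,\ \Gamma Y,\ Y_t-R_+X)
\end{equation}
satisfy $|Z_-|\simeq\alpha_1$, $|Z_+|\simeq\beta_1$ and
\begin{equation}\label{higheq}
|D_-Z_-|\le C(\Gamma\beta\alpha_1+\alpha\beta\beta_1),\qquad |D_+Z_+|\le C(\Gamma\alpha\beta_1+\alpha\beta\alpha_1).
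\end{equation}
\end{Lemma}

\begin{proof}
We treat $Z_-$; the other case is symmetric. In the sense of distributions,
\[
D_-X_t=(\partial_Xg_--a_t)X_t+(\partial_Ug_-)U_t+(\partial_Yg_-)Y_t .
\]
Here $\partial_Xg_--a_t\in\cP^1_+$ and $(\partial_Ug_-)U_t\in\cP^3_0$, by \eqref{rule}. By \eqref{size}, the first two terms are $O(\Gamma\beta\alpha_1)$. Define
\[
R_-=(\partial_Yg_-)(U,X,0)\,(I+b)^{-1}.
\]
The part of $g_-$ that is quadratic in $Y$ has coefficients $O(|p|)$. Therefore
\begin{equation}\label{nf1}
D_-X_t=R_-(I+b)Y_t+O(\Gamma\beta\alpha_1+\alpha\beta\beta_1).
\end{equation}

The matrix $R_-$ belongs to $\cP^1_-$ and does not involve $Y$, so $|R_-|\le C\alpha$. Thus $|R_-Y|\le C\Gamma\alpha$, which gives $|Z_-|\simeq\alpha_1$. By \eqref{rule}, \eqref{size} and $X_x=aX_t-g_-$,
\[
|\partial R_-|\le C(|X_t|+\Gamma^2\alpha)\le C\Gamma\alpha_1 .
\]
Since $D_-=\partial_\eta+(a-I)\partial_t$ and $Y_\eta=(I+b)Y_t-g_+$,
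\begin{equation}\label{nf2}
D_-(R_-Y)=R_-(I+b)Y_t-R_-g_++(D_-R_-)Y+(a-I)R_-Y_t .
\end{equation}
The last three terms are bounded by $C\Gamma\alpha^2\beta$, $C\Gamma\alpha_1\beta$ and $C\alpha\beta\beta_1$, and $\alpha^2\le\alpha_1$. Subtracting \eqref{nf2} from \eqref{nf1} proves \eqref{higheq} for the third component of $Z_-$. For the first two, \eqref{loweq} gives the bound $C\Gamma^2\alpha\beta\le C\Gamma\beta\alpha_1$.
\end{proof}

We also need a relation on the boundary. At $x=0$ we have $|q|\le C|p|$ and $q_t=(\partial_pB)p_t+\frac12(\partial_uB)(p+q)$, where $\partial_uB$ vanishes when $p=0$. The matrix $I-K\partial_pB$ is invertible on $\cO$, so we can solve $X=p_t-Kq_t$ for $p_t$. This gives smooth functions $h_0,h_1$, with $h_0=O(|p|)$, such that
\begin{equation}\label{bdry}
Y=h_1(U)X+h_0(U),\qquad\text{and hence}\qquad\beta+|U_t|\le C\alpha\quad\text{at }x=0 .
\end{equation}

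\subsection{Energy estimates}

Let $\Lambda\ge1$ be a constant, to be chosen in terms of the system and $B$. A \emph{pair of densities} $\mathbf e=(e_\pm,f_\pm)$ consists of nonnegative functions in $W^{1,1}(S_t)$ with $\frac12e_\pm\le f_\pm\le2e_\pm$. Its sources are $\sigma_\pm=\partial_te_\pm\pm\partial_xf_\pm$, and we put
\[
\cN_t(\mathbf e)=\sum_\pm\big(\|e_\pm(0)\|_{L^1}+\|\sigma_\pm\|_{L^1(S_t)}\big)+\int_0^t\max\{f_+-\Lambda f_-,0\}(s,0)\,ds .
\]
The next lemma is a half-line version of the interaction estimates in \cite{G,Zhou,WZ}.

\begin{Lemma}\label{inter}
Any two pairs of densities $\mathbf e$ and $\tilde{\mathbf e}$ satisfy
\begin{align}
\sum_\pm\Big(\sup_{s\le t}\|e_\pm(s)\|_{L^1}+\int_0^tf_\pm(s,0)\,ds\Big)&\le C\cN_t(\mathbf e),\label{mass}\\
\iint_{S_t}(e_+\tilde e_-+e_-\tilde e_+)&\le C\cN_t(\mathbf e)\,\cN_t(\tilde{\mathbf e}).\label{bil}
\end{align}
\end{Lemma}

\begin{proof}
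We have $\frac{d}{ds}\int e_\pm\,dx=\pm f_\pm(s,0)+\int\sigma_\pm\,dx$. The identity with the minus sign bounds $e_-$ and $\int f_-(s,0)\,ds$. The last term of $\cN_t$ then bounds $\int f_+(s,0)\,ds$, and the identity with the plus sign bounds $e_+$. This proves \eqref{mass}.

Let $J(s)=\iint_{0<x<y}e_+(s,x)\tilde e_-(s,y)\,dx\,dy$. For almost every $s$,
\[
J'+\int(f_+\tilde e_-+e_+\tilde f_-)\,dx\le\big(f_+(s,0)+\|\sigma_+\|_{L^1_x}\big)\|\tilde e_-\|_{L^1_x}+\|e_+\|_{L^1_x}\|\tilde\sigma_-\|_{L^1_x}.
\]
Integrate in $s$, and use $J\ge0$ and \eqref{mass}. This bounds the integral of $e_+\tilde e_-$. Exchanging the two pairs bounds the other term.
\end{proof}

Given a weight $\phi$ and functions $z=(z_-,z_+)$, define $\mathbf e[\phi,z]$ by
\[
e_-=\phi_-z_-^TH_-az_-,\quad f_-=\phi_-z_-^TH_-z_-,\quad e_+=\phi_+z_+^TH_+bz_+,\quad f_+=\phi_+z_+^TH_+z_+ .
\]

\begin{Lemma}\label{energy}
If $z\in H^1(S_t)$ has compact support, then $\mathbf e[\phi,z]$ is a pair of densities, and
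\begin{equation}\label{source}
\begin{aligned}
|\sigma_-|&\le C\phi_-\big(|z_-||D_-z_-|+\Gamma\beta|z_-|^2\big),\\
|\sigma_+|&\le C\phi_+\big(|z_+||D_+z_+|+\Gamma\alpha|z_+|^2\big).
\end{aligned}
\end{equation}
For $t<T$, the estimates \eqref{mass}--\eqref{source} also apply to $\mathbf e[\phi,Z]$, with $Z$ as in \eqref{Z}. The traces of $Z_\pm$ at $x=0$ belong to $L^2(0,t)$ and satisfy $|Z_+|\le C|Z_-|$.
\end{Lemma}

\begin{proof}
Lemma \ref{sym} gives the comparison of $f_\pm$ with $e_\pm$, and the identity
\begin{gather}
\sigma_-=\phi_-\big(2z_-^TH_-D_-z_-+z_-^T\Omega z_-\big),\label{ident}\\
\Omega=\partial_\eta H_-+\partial_t\big(H_-(a-I)\big)+\frac{\phi'(t+x)}{\phi(t+x)}H_-(a-I).\nonumber
\end{gather}
Since $U_\eta\in\cP^1_+$ and $H_-(a-I)\in\cP^0_+$, we have $|\Omega|\le C\Gamma\beta$ by \eqref{rule} and \eqref{size}. The computation for $\sigma_+$ is symmetric.

The function $Z$ is only in $C([0,T];L^2)$, but $D_\pm Z_\pm\in L^2(S_T)$ by \eqref{higheq}. Take $\rho\in C_c^\infty(0,1)$ with integral one, and put $Z^\nu(s)=\int\rho(\tau)Z(s+\nu\tau)\,d\tau$ for $0<\nu<T-t$. The identity $\partial_xZ_-=\partial_t(aZ_-)-a_tZ_--D_-Z_-$ and its analogue for $Z_+$ show that $Z^\nu\in H^1(S_t)$. As $\nu\to0$, $Z^\nu\to Z$ in $C([0,t];L^2)$. Since $a$ and $b$ are Lipschitz, Friedrichs' lemma gives $D_\pm Z_\pm^\nu\to D_\pm Z_\pm$ in $L^2(S_t)$.

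Integrate \eqref{ident} and its analogue over $S_t$, with $\phi=1$ and $z=Z^\nu-Z^{\nu'}$. It follows that $Z^\nu(\cdot,0)$ converges in $L^2(0,t)$. The functions $p,q,X,Y,R_\pm$ are continuous. Hence $X(\cdot,0)$ and $Y(\cdot,0)$ belong to $H^1(0,t)$, and the limiting traces are given by \eqref{Z}. All terms of $\cN_t(\mathbf e[\phi,Z^\nu])$ converge, so the estimates pass to the limit; for \eqref{bil} we use Fatou's lemma.

Finally, differentiating the identity in \eqref{bdry} along the boundary gives $|Y_t|\le C(|X_t|+\Gamma\alpha)$. So $\beta_1\le C\alpha_1$ at $x=0$.
\end{proof}

\subsection{Local solutions}

We use the classical local existence theorem for symmetric hyperbolic systems with noncharacteristic boundary \cite[Appendix A]{Sch}, in the following one-dimensional form. Consider
\begin{equation}\label{shs}
\mathsf P(W)W_t+\mathsf Q(W)W_x=\mathsf f(W),\quad 0<x<\ell,\qquad W(t,0)\in\mathcal V_0,\quad W(t,\ell)\in\mathcal V_\ell .
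\end{equation}
The coefficients are smooth on an open set of states. The matrix $\mathsf P$ is symmetric and positive definite, and $\mathsf Q$ is symmetric and invertible. The fixed subspaces $\mathcal V_0$ and $\mathcal V_\ell$ are maximal nonnegative for $-\mathsf Q$ and $\mathsf Q$, respectively. Suppose that $W(0)\in H^2$ has its values in a compact set of states, and that $W(0)$ and $W_t(0)$ satisfy the boundary conditions. Then there is a solution in $\bigcap_{j=0}^2C^j([0,T];H^{2-j})$. For a given system and interval, $T>0$ depends only on the compact set and on a bound for $\|W(0)\|_{H^2}$.

\begin{Lemma}\label{local}
Let the data be compatible. Assume that $V(0)\in H^2$ has compact support and that $U(0)$ takes values in $\frac12\cO$. Then there is a regular solution on $[0,T]$ for every $T$ below a maximal time $T^*>0$. If $U$ stays in $\frac12\cO$ and $\|V(t)\|_{\ell^\infty H^2}$ stays bounded, then $T^*=\infty$.

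Moreover, consider two $C^2$ solutions of \eqref{eq}, \eqref{bc} with the same data on $[0,x_0]$. If one of them has $U\in\frac12\cO$, then they agree for $0\le x\le x_0-2t$.
\end{Lemma}

\begin{proof}
Regard $u,p,q$ as independent unknowns, and add the equation $u_\eta=q$ to \eqref{first}. Let $\mathcal T(U)$ be the matrix of the map $(y_1,y_2,y_3)\mapsto(y_1,\,y_2-Ky_3,\,y_3-Ly_2)$. The system is
\[
\operatorname{diag}(I,a,b)\,\mathcal TU_t+\operatorname{diag}(-I,-I,I)\,\mathcal TU_x=(q,F_-,F_+).
\]
Multiplication by $\mathcal T^T\operatorname{diag}(\lambda I,\lambda H_-,H_+)$, with $\lambda>0$, makes it symmetric. Let $u_\infty$ be the value of $u_0$ for large $x$. Pass to the unknown $W=(u-u_\infty,\,p,\,q-B(u,p))$, and multiply by $(\partial U/\partial W)^T$. We obtain a system \eqref{shs} with $\mathsf f(0)=0$ and $-2\mathsf P<\mathsf Q<2\mathsf P$. At $U=0$, the quadratic form of $\mathsf Q$ is
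\[
-\lambda|y_1|^2-\lambda|y_2|^2+|y_3+\partial_pB(0,0)y_2|^2 .
\]
Fix $\lambda>|\partial_pB(0,0)|^2$. For small $\cO$, the form is then negative definite on $\mathcal V_0=\{y_3=0\}$ and positive definite on $\mathcal V_\ell=\{y_1=y_2=0\}$. These subspaces are complementary, so both are maximal, and the quoted theorem applies.

The difference $d$ of two $C^1$ solutions satisfies $\mathsf Pd_t+\mathsf Qd_x=O(|d|)$ on compact sets. The $L^2$ energy inequality therefore gives uniqueness in the regions $0\le x\le x_0-2t$ and $x_0+2t\le x\le\ell$. This proves the last assertion: if the two solutions agree in the triangle up to some time, then both stay in $\cO$ there for a little longer.

If $V(0)=0$ for $x\ge x_0$, the same uniqueness gives $W=0$ for $x\ge x_0+2t$. To solve up to any given time $T_1$, we may thus take $\ell>x_0+2T_1$ and extend $W$ by zero. By \eqref{pq}, $(u_\xi-p)_\eta=q_\xi-p_\eta=0$. Since $u_\xi=p$ initially, this equality persists, and $u$ is a regular solution. Under the stated bounds, the local theorem can be restarted with a uniform time step until $T_1$ is reached.
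\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

Note that $\eps^4\le\eps^3M\le\eps_0$, so $\eps$ is small. Put $c_j=\|(u_0',u_1)\|_{H^1(I_j)}$ and
\[
w(y)=\eps\exp(-|y|)+\sum_{j\ge0}c_j\exp\big(-\big||y|-j\big|\big).
\]
This is an even weight, and
\begin{equation}\label{w}
w\le2\eps\le1,\qquad\int_\R w\le6\eps,\qquad w\ge c_j/3\ \text{ on }I_j .
\end{equation}

We first truncate the data. Let $\zeta$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For an integer $m\ge1$, replace $(u_0',u_1)$ by $\zeta(x-m)(u_0',u_1)$, and keep $u_0(0)$ and $w$ unchanged. The new data are compatible. Uniformly in $m$, they satisfy $|U(0)|\le C\eps$ and
\begin{equation}\label{data}
\int_0^\infty\frac{|V(0)|^2+|V_x(0)|^2}{w}\,dx\le C\eps,\quad\ \|V(0)\|_{\ell^1H^1}\le C\eps,\quad\ \|V(0)\|_{\ell^\infty H^2}\le CM .
\end{equation}

Let $u$ be a regular solution on $[0,T]$ with these data, and assume \eqref{boot}. We will show that there is $\delta_0>0$, depending only on the system and $B$, such that $\Gamma\eps\le\delta_0$ implies
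\begin{equation}\label{goal}
\|V(t)\|_{\ell^1H^1}\le C\eps,\qquad\|V(t)\|_{\ell^\infty H^2}\le C(M+\Gamma\eps)\qquad(0\le t\le T).
\end{equation}
The value of $\Gamma$ will be chosen afterwards.

\subsection{Control of the low order energy}

Take $z_-=(p,X)$ and $z_+=(q,Y)$. Starting from $\mathbf e[1/w,z]$, add $w_-$ to $e_-$ and $f_-$, and add $w_+$ to $e_+$ and $f_+$. Call the resulting pair $\mathbf e$. The sources are unchanged, because $(\partial_t\pm\partial_x)w_\pm=0$. We have
\begin{equation}\label{dom}
e_-\simeq w_-+\frac{\alpha^2}{w_-}\ge2\alpha,\qquad e_+\simeq w_++\frac{\beta^2}{w_+}\ge2\beta .
\end{equation}
By \eqref{loweq} and \eqref{size}, $|D_\pm z_\pm|\le C\Gamma\alpha\beta$. So \eqref{source} and \eqref{dom} give
\[
|\sigma_-|+|\sigma_+|\le C\Gamma\Big(\frac{\alpha^2}{w_-}\,\beta+\frac{\beta^2}{w_+}\,\alpha\Big)\le C\Gamma e_-e_+ .
\]
At $x=0$ we have $w_-=w_+$, and $\beta\le C\alpha$ by \eqref{bdry}. Hence the boundary term of $\cN_t(\mathbf e)$ vanishes if $\Lambda$ is large enough. By \eqref{w}, \eqref{data}, \eqref{equiv} and \eqref{bil},
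\[
\cN_0(\mathbf e)\le C_1\eps,\qquad \cN_t(\mathbf e)\le C_1\eps+C_1\Gamma\,\cN_t(\mathbf e)^2 .
\]
The function $t\mapsto\cN_t(\mathbf e)$ is continuous. If $4C_1^2\delta_0<1$, it cannot take the value $2C_1\eps$. Therefore
\begin{equation}\label{Nlow}
\cN_T(\mathbf e)\le2C_1\eps .
\end{equation}
Since $|u_{\xi\eta}|\le C\alpha\beta$, Lemma \ref{inter} now gives
\begin{equation}\label{lowest}
\sup_{t\le T}\int_0^\infty\Big(\frac{\alpha^2}{w_-}+\frac{\beta^2}{w_+}\Big)dx\le C\eps,\qquad\iint_{S_T}|u_{\xi\eta}|\le C\eps^2 .
\end{equation}
The first bound in \eqref{goal} follows from \eqref{lowest}, \eqref{CS}, \eqref{w} and \eqref{equiv}.

\subsection{Control of the high order energy}

Fix $t<T$ and $y_0\ge0$. Let
\[
\phi(y)=w(y)+\exp\big(-\big||y|-y_0\big|\big).
\]
This is an even weight with $w\le\phi\le2$ and $\int_\R\phi\le C$. Let $\mathbf E=\mathbf e[\phi,Z]$, and denote its densities by $E_\pm$ and its sources by $\tilde\sigma_\pm$. Then $E_-\simeq\phi_-\alpha_1^2$ and $E_+\simeq\phi_+\beta_1^2$. By \eqref{source} and \eqref{higheq},
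\[
|\tilde\sigma_-|\le C\Gamma\beta\,\phi_-\alpha_1^2+C\phi_-\alpha_1\alpha\beta\beta_1 .
\]
The first term is at most $C\Gamma E_-e_+$, by \eqref{dom}. For the second we use $\phi_-\le2/w_-$ and $w_+\le\phi_+$:
\[
2\phi_-\alpha_1\alpha\beta\beta_1\le\phi_-\alpha_1^2\,\frac{\beta^2}{w_+}+\phi_-\alpha^2\,w_+\beta_1^2\le C(E_-e_++e_-E_+).
\]
The same argument applies to $\tilde\sigma_+$, so
\[
|\tilde\sigma_-|+|\tilde\sigma_+|\le C\Gamma(E_-e_++e_-E_+).
\]
By the last assertion of Lemma \ref{energy}, the boundary term of $\cN_t(\mathbf E)$ vanishes if $\Lambda$ is large enough. Both requirements on $\Lambda$ depend only on the system and $B$. By \eqref{equiv} and \eqref{data}, the initial terms of $\cN_t(\mathbf E)$ are at most $C(M+\Gamma\eps)^2$. So \eqref{bil} and \eqref{Nlow} give
\[
\cN_t(\mathbf E)\le C(M+\Gamma\eps)^2+C\Gamma\eps\,\cN_t(\mathbf E).
\]
The quantity $\cN_t(\mathbf E)$ is finite. For small $\delta_0$ we can absorb the last term, and \eqref{mass} yields
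\[
\int_0^\infty\big(\phi(t+x)\alpha_1^2+\phi(t-x)\beta_1^2\big)\,dx\le C(M+\Gamma\eps)^2,
\]
uniformly in $y_0$. The choice $y_0=t+j$ bounds $\|\alpha_1(t)\|_{L^2(I_j)}$, and the choice $y_0=|t-j|$ bounds $\|\beta_1(t)\|_{L^2(I_j)}$. With \eqref{equiv}, this proves the second bound in \eqref{goal} for $t<T$. It extends to $t=T$ by continuity.

\subsection{Global existence}

For large $x$, the solution equals its initial constant value, which is $O(\eps)$. Since $\|u_x(t)\|_{L^1}\le C\eps$ by \eqref{goal}, we get $|U|\le C\eps$. In particular $U\in\frac12\cO$.

Next apply the inequality $\|h\|_{L^\infty(I_j)}^2\le C\|h\|_{L^2(I_j)}\|h\|_{H^1(I_j)}$ to $h=(V,V_x)$. By \eqref{goal} and \eqref{equiv},
\begin{equation}\label{improve}
\alpha+\beta\le C_*\big(\sqrt{\eps M}+\Gamma\eps\big),
\end{equation}
where $C_*$ does not depend on $\Gamma$. By \eqref{data}, we may enlarge $C_*$ so that also $\alpha+\beta\le C_*\sqrt{\eps M}$ at $t=0$. Now choose
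\[
\Gamma=1+4C_*\sqrt{\eps M}.
\]
For small $\eps_0$ we have $C_*\eps\le\frac14$ and
\[
\Gamma\eps=\eps+4C_*\sqrt{\eps^3M}\le\delta_0 .
\]
Then \eqref{boot} holds strictly at $t=0$, and \eqref{improve} improves it to $\alpha+\beta\le\Gamma/2$. By continuity, \eqref{goal} holds on $[0,T^*)$, and Lemma \ref{local} gives $T^*=\infty$. Since $\eps\le M$, we have $\Gamma\eps\le2M$. Thus \eqref{bounds} holds for the truncated data, uniformly in $m$.

By Lemma \ref{local}, the solutions with truncation parameters $m\le m'$ agree for $x\le m-2t$. Together they define a global $C^2$ solution with the original data. The bounds \eqref{bounds}, \eqref{boot} and \eqref{lowest} hold for this solution, because on each compact set it coincides with a truncated one. Uniqueness follows from the last part of Lemma \ref{local}.

\subsection{Scattering}

Lemma \ref{low} and \eqref{size} give $|p|+|p_x|\le C\Gamma\alpha$ and $|q|+|q_x|\le C\Gamma\beta$. By \eqref{CS} and \eqref{lowest},
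\[
\|p(t)\|_{\ell^1H^1}\le C\Gamma\eps^{1/2}\Big(\int_t^\infty w\Big)^{1/2}\longrightarrow0 .
\]
We have $\frac{d}{dt}q(t,t+y)=u_{\xi\eta}(t,t+y)$, and $u_{\xi\eta}\in L^1(\R^+\times\R^+)$ by \eqref{lowest}. So $q(t,t+\cdot)$ converges in $L^1_{\rm loc}(\R)$ to some $q_\infty$. It is bounded in $H^2_{\rm loc}$, so the convergence holds in $H^1_{\rm loc}$. Fatou's lemma gives
\[
\int_\R\frac{|q_\infty|^2+|q_\infty'|^2}{w}\,dy\le C\Gamma^2\eps ,
\]
and hence $q_\infty\in\ell^1H^1(\R)$ by \eqref{CS}.

Consider the sum that defines $\|q(t)-q_\infty(\cdot-t)\|_{\ell^1H^1}$. For fixed $k$, the intervals that meet $[t-k,t+k]$ contribute $o(1)$ as $t\to\infty$. By \eqref{CS}, the others contribute at most $C\Gamma\eps^{1/2}(\int_k^\infty w)^{1/2}$. Letting $k\to\infty$ proves \eqref{scat}. \qed

\section{Proof of Theorem \ref{sharp}}\label{sec4}

Both systems satisfy \eqref{null} and have symmetric coefficients. In the second, $A_2=\operatorname{diag}(0,v_\eta z_\xi)$. Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$.

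\subsection{Summability}

We use Nirenberg's well-known substitution. If $u$ is a global $C^2$ solution of $u_{\xi\eta}=u_\xi u_\eta$, then $\theta=1-\exp(-u)$ satisfies $\theta_{\xi\eta}=0$ and $\theta<1$. Take
\[
u_0=0,\qquad u_1=\sum_{j=0}^{m-1}\kappa_j\chi(x-j),\qquad\sum_{j=0}^{m-1}\kappa_j=3 .
\]
D'Alembert's formula gives $\theta(m/2,m/2)=\frac12\int_0^mu_1=\frac32$, a contradiction.

With $\kappa_j=3/m$, we have $\|u_1\|_{\ell^rH^k}\le C_km^{1/r-1}\to0$ as $m\to\infty$. In the weighted case, $s_m=\sum_{j<m}\omega(j+1)^{-2}$ tends to infinity. The choice $\kappa_j=3s_m^{-1}\omega(j+1)^{-2}$ gives $\sum_{l\le k}\|\omega\partial_x^lu_1\|_{L^2}^2\le C_k/s_m\to0$. This proves (i).

\subsection{The exponent three}

Choose $\psi\in C_c^\infty(-1,1)$ with $\psi'(0)=2$, and put $P_0(x)=\eps^3\psi\big((x-3)/\eps^4\big)$. Prescribe $u_0(0)=0$ and
\[
(v_\xi,v_\eta,z_\xi,z_\eta)=(0,\eps\chi,P_0,0)\quad\text{at }t=0 .
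\]
Then $\|(u_0',u_1)\|_{\ell^1H^1}\le C\eps$ and $\|(u_0',u_1)\|_{\ell^\infty H^2}\le C\eps^{-3}$.

Suppose that there is a global $C^2$ solution. In the region $0\le t\le x$ we have $v_\eta=\eps\chi(-2\eta)$. So $P=z_\xi$ is a $C^1$ solution there of
\[
P_\eta=\eps\chi(-2\eta)\,PP_\xi .
\]
For $y\in[2,4]$, the function $P$ equals $P_0(y)$ along the characteristic
\[
2\xi=y-\eps P_0(y)\int_{-2\eta}^\infty\chi,\qquad -y/2\le\eta\le0 .
\]
For small $\eps$ this curve stays in the region. Indeed, $2\xi=y$ when $-2\eta\ge1$, and $2\xi>1$ afterwards. The curve reaches $\eta=0$ at $2\xi=\Phi(y):=y-\eps P_0(y)$.

Since $\Phi'(2)=1$ and $\Phi'(3)=-1$, there are $y\ne y'$ in $[2,4]$ with $\Phi(y)=\Phi(y')$. This equality forces $P_0(y)\ne P_0(y')$, so $P$ takes two different values at one point, a contradiction. Replacing $\eps$ by a fixed small multiple of itself gives (ii). \qed

\end{document}
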